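# Distribution of complex eigenvalues in the crossover from symplectic to unitary non-Hermitian ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix of the Gaussian symplectic ensemble is subjected to a weak four-parameter perturbation that breaks both Hermiticity and time reversal invariance. We obtain the limiting density of complex eigenvalues at every bulk energy as a double integral of elementary functions. The symplectic density of Kolesnikov and Efetov is a special case, and the unitary density is a limiting case. Any violation of time reversal invariance removes the zero of the density on the real axis, and we find the law by which the depletion is filled. For generic parameters we also prove that all higher correlation functions converge, and express their limits as finite-dimensional integrals.

## I. Introduction

A random matrix is weakly non-Hermitian when the imaginary parts of its eigenvalues are comparable with the mean level spacing. Fyodorov, Khoruzhenko and Sommers discovered this regime and solved the unitary ensemble [1]. Efetov related it to the Hatano–Nelson model of a particle in an imaginary vector potential [2] and found the density for the orthogonal ensemble [3].

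The symplectic ensemble was treated by Kolesnikov and Efetov [4]. Let $x$ be the imaginary part of an eigenvalue in units of the level spacing divided by $2\pi$, and let $a$ measure the non-Hermiticity. Their supersymmetric calculation gives, after normalization to unity,

$$
P_{\rm S}(x)=\frac{x\,e^{-x^2/4a^2}}{4\sqrt\pi\,a^3}\int_0^1 e^{-a^2t^2}\,\frac{\sinh xt}{t}\,dt . \tag{1.1}
$$

The double zero at $x=0$ explains a depletion seen in simulations of QCD models [5].

This ensemble has since been solved completely. Kanzieper found all its correlation functions at the band centre [6], and Akemann and Phillips found them at the edge [7]. Byun, Ebke and Seo proved the limits at every point of the bulk and at the edge [8]. These works use skew-orthogonal polynomials, so they require the matrix to be exactly quaternion real. A real magnetic field or a random absorption destroys this property, and the eigenvalues no longer form conjugate pairs.

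For Hermitian matrices the symplectic–unitary crossover was solved by Mehta and Pandey [9]. The closest non-Hermitian study is Ref. [10]. It derives heuristically a $\sigma$-model for three-parameter perturbations of real symmetric matrices and evaluates it in two special cases. More recently, Fyodorov computed the density between the real and complex Ginibre ensembles [11]. Crumpton and Mezzadri did so between the complex symmetric and complex Ginibre ensembles [12]. To our knowledge, the crossover that starts from Eq. (1.1) has not been calculated.

Here we solve this crossover. The main result is the density (4.6), which contains Eq. (1.1). We also obtain all correlation functions at every bulk energy for generic parameters, Eq. (5.6). The large-$N$ limits are proved.

Two known tools are used. The first is the Kac–Rice, or partial Schur, formula [11,13], which Osman applied to weakly non-Hermitian matrices of the unitary class [14]. The second is the duality for averaged characteristic polynomials [15]. The density turns out to be simple because the unitary symplectic group acts transitively on the complex unit sphere, so no integral over the eigenvector remains.

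Section II defines the ensemble and reduces the problem to a compact $\sigma$-model, whose manifold is parametrized in Sec. III. The density is calculated in Sec. IV and the higher correlations in Sec. V. Section VI gives the conclusions. The Appendix contains the estimates that justify the limits.

## II. The ensemble and its $\sigma$-model

Put $n=2N$, and let $J$ be block diagonal with $2\times2$ blocks $i\sigma_y$. We call the two indices of a block a doublet. Define

$$
X^D=JX^TJ^{-1},\qquad \tilde X=J\bar XJ^{-1}.
$$

A matrix is self-dual if $X^D=X$ and quaternion real if $\tilde X=X$.

Let $H,S$ be self-dual, and $A_1,A_2$ anti-self-dual, Hermitian Gaussian matrices of size $n$ with zero mean. Their covariances are, respectively,

$$
\langle S_{ij}S_{lm}\rangle=\delta_{im}\delta_{jl}+J_{il}J_{jm},\qquad
\langle A_{ij}A_{lm}\rangle=\delta_{im}\delta_{jl}-J_{il}J_{jm}. \tag{2.1}
$$

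They are independent, except that $A_1$ and $A_2$ are jointly Gaussian with correlation coefficient $\varrho\in[-1,1]$. We study

$$
X=\frac{H}{\sqrt n}+\frac Wn,\qquad W=i\alpha A_1+\beta A_2+i\gamma S, \tag{2.2}
$$

with fixed $\alpha,\beta,\gamma\ge0$ and $\alpha^2+\gamma^2>0$. The law of $X$ is invariant under conjugation by the unitary symplectic group $Sp(N)$.

The three terms of $W$ have the symmetries of an imaginary vector potential, a real magnetic field and an imaginary scalar potential. Only the first is quaternion real. The ensemble of Refs. [4,6,8] corresponds to $\beta=\gamma=0$.

The second moments of $X$ are expressed through

$$
p=\frac1n+\frac{\gamma^2}{n^2},\quad p'=\frac1n-\frac{\gamma^2}{n^2},\quad
q=\frac{\alpha^2+\beta^2}{n^2},\quad q'=\frac{\beta^2-\alpha^2+2i\varrho\alpha\beta}{n^2}. \tag{2.3}
$$

We fix an energy $|E|<2$ and write

$$
\eta=E/2,\qquad v=\sqrt{1-\eta^2},\qquad z_j=E+\zeta_j/n .
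$$

The mean level spacing at $E$ is $\pi/nv$.

The $k$-point correlation function of the $n$ eigenvalues is

$$
\rho_{N,k}=\prod_{j=1}^k\frac{\pi^{n-j}}{(n-j)!}\,|\Delta(z)|^2\int dV\,dT\;p_V\big(V(Z+T)\big)\,
\Big\langle\prod_{j=1}^k|\det(z_j-X_V)|^2\,\Big|\,XV=V(Z+T)\Big\rangle . \tag{2.4}
$$

Here $\Delta$ is the Vandermonde determinant, $Z={\rm diag}(z_j)$, and $dV$ is the invariant probability measure on $n\times k$ isometries. The matrix $T$ is strictly upper triangular and carries Lebesgue measure. The function $p_V$ is the probability density of $XV$, and $X_V$ is the compression of $X$ to the orthogonal complement of $V$.

When $X$ has a density, Eq. (2.4) is the partial Schur formula [14, Sec. 2]. For $k=1$ it is the Kac–Rice formula for the zeros of $(X-z)V$. It then requires only that the Gaussian vector $XV$ be nondegenerate [16, Ch. 6].

To average the determinants, let $Y$ be the block of $X$ left after deleting the first $2k$ rows and columns. Introduce $2k$ flavours $\mu$. For $\mu\le k$ put $Y_\mu=Y$, and for $\mu>k$ put $Y_\mu=Y^\dagger$ and $z_\mu=\bar z_{\mu-k}$. With Grassmann vectors $\psi_\mu,\bar\psi_\mu$, define

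$$
u_{\mu\nu}=\bar\psi_\mu^T\psi_\nu,\qquad d_{\mu\nu}=\psi_\mu^TJ\psi_\nu,\qquad \bar d_{\mu\nu}=\bar\psi_\mu^TJ\bar\psi_\nu .
$$

For a polynomial $F$ in these bilinears, Eq. (2.1) gives

$$
\begin{aligned}
[\![F]\!]&:=\int d\psi\,F\,\Big\langle e^{\sum_\mu\bar\psi_\mu^T(z_\mu-Y_\mu)\psi_\mu}\Big\rangle\\
&=\int d\psi\,F\exp\Big[\sum_\mu z_\mu u_{\mu\mu}-\frac12\sum_{\mu,\nu}\big(r^+_{\mu\nu}u_{\mu\nu}u_{\nu\mu}+r^-_{\mu\nu}\bar d_{\mu\nu}d_{\mu\nu}\big)\Big].
\end{aligned} \tag{2.5}
$$

The coefficient $r^\pm_{\mu\nu}$ equals $p'\pm q'$ for $\mu,\nu\le k$, its complex conjugate for $\mu,\nu>k$, and $p\pm q$ otherwise. In all cases $r^\pm_{\mu\nu}=1/n+R^\pm_{\mu\nu}/n^2$, with $R^\pm$ independent of $n$.

The $\sigma$-model is defined on the $4k\times4k$ matrices

$$
Q=\begin{pmatrix}h&f\\ \bar f&\bar h\end{pmatrix},\qquad h=h^\dagger,\quad f=f^T, \tag{2.6}
$$

subject to $Q^2=1$ and ${\rm tr}\,Q=0$. A fixed unitary transformation makes all matrices of the form (2.6) real symmetric. The manifold is therefore $O(4k)/O(2k)\times O(2k)$, and we denote its invariant probability measure by $dQ$. Put

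$$
U=\eta-ivh^T,\qquad D=-ivf,\qquad D'=-iv\bar f,
$$

$$
\mathcal L(Q)=\sum_\mu\zeta_\mu U_{\mu\mu}-\frac12\sum_{\mu,\nu}\big(R^+_{\mu\nu}U_{\mu\nu}U_{\nu\mu}+R^-_{\mu\nu}D'_{\mu\nu}D_{\mu\nu}\big). \tag{2.7}
$$

We prove in the Appendix that for every polynomial $F$, locally uniformly in $\zeta$,

$$
\lim_{n\to\infty}\frac{[\![F(u/n,d/n,\bar d/n)]\!]}{b_k\,n^{2k^2}e^{-kn(1-E^2/2)}}=\int dQ\;e^{\mathcal L(Q)}F(U,D,D'), \tag{2.8}
$$

where

$$
b_k=2^{-k}v^{k(2k-1)}\prod_{j=1}^{2k}\frac{\Gamma(j/2)}{\Gamma(k+j/2)},\qquad b_1=v .
$$

## III. Parametrization of the matrices $Q$

For the density we need $k=1$. The matrices (2.6) are the Hermitian matrices that commute with the antiunitary map $(\sigma_x\otimes1)\mathcal C$, where $\mathcal C$ is complex conjugation. Conjugation by ${\rm diag}(1,i\sigma_y)$ turns this map into $(\sigma_y\otimes\sigma_y)\mathcal C$.

In the new basis $SO(4)$ acts as $SU(2)\otimes SU(2)$. Our manifold is the orbit of $\sigma_z\otimes\sigma_z$, that is, the set of matrices $(\mathbf m\cdot\boldsymbol\sigma)\otimes(\mathbf l\cdot\boldsymbol\sigma)$. The unit vectors $\mathbf m$ and $\mathbf l$ are rotated independently, so $dQ$ is the image of the uniform measure on two spheres.

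Write $s=m_3$ and $t=l_3$. In the original basis,

$$
h=s\,\mathbf l\cdot\boldsymbol\sigma,\qquad f=\sqrt{1-s^2}\,e^{i\phi}\,(\mathbf l\cdot\boldsymbol\sigma)\,i\sigma_y . \tag{3.1}
$$

The combinations that we need are

$$
\begin{aligned}
&U_{11}=\bar U_{22}=\eta-ivst, && U_{12}U_{21}=-v^2s^2(1-t^2),\\
&D'_{\mu\mu}D_{\mu\mu}=-v^2(1-s^2)(1-t^2), && D'_{12}D_{12}=-v^2(1-s^2)t^2 .
\end{aligned} \tag{3.2}
$$

They contain no azimuthal angles, so $dQ$ reduces to $ds\,dt/4$ on $[-1,1]^2$.

Put $\zeta=\xi+iy$ and introduce the scaled quantities

$$
(a,b,c)=\sqrt2\,v\,(\alpha,\beta,\gamma),\qquad x=2v\,(y-\varrho\alpha\beta E),
$$

$$
\Theta=a^2+c^2,\qquad \Lambda(t)=b^2+a^2t^2+c^2(1-t^2). \tag{3.3}
$$

By Eq. (2.3),

$$
R^\pm_{11}=\bar R^\pm_{22}=-\gamma^2\pm(\beta^2-\alpha^2+2i\varrho\alpha\beta),\qquad R^\pm_{12}=\gamma^2\pm(\alpha^2+\beta^2).
$$

Substitution of Eq. (3.2) into Eq. (2.7) then gives

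$$
\mathcal L=E\xi+\eta^2(\alpha^2+\gamma^2-\beta^2)+v^2(\alpha^2+\beta^2+\gamma^2)+xst-\Theta s^2t^2-(1-s^2)\Lambda(t). \tag{3.4}
$$

## IV. Density of complex eigenvalues

Assume first that $q>0$. Since $Sp(N)$ is transitive on the unit sphere, we may take $V$ in Eq. (2.4) to be the first basis vector. The conditions are then $X_{11}=z$ and $X_{j1}=0$ for $j\ge2$. The upper $2\times2$ corner of $X$, the border and the block $Y$ are independent.

In the corner, $X_{21}$ is a circular complex Gaussian variable of variance $2q$, independent of the diagonal. The diagonal entries satisfy

$$
X_{22}=X_{11}-2\omega,\qquad \omega=(i\alpha A_1+\beta A_2)_{11}/n .
$$

Let $g(z)$ be the density of $X_{11}$. Let $m$ and $\sigma_0^2$ be the mean and variance of $\omega$ given $X_{11}=z$.

For the border, let $\chi_0,\chi_1,\chi_2$ be the first columns of $X,X^D,\tilde X$ with their first two entries deleted. For $j\ge3$,

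$$
X_{2j}=-(J\chi_1)_j,\qquad X_{j2}=-(J\bar\chi_2)_j .
$$

These vectors are jointly circular, and different components are independent. Each component has variance $p+q$, and

$$
\langle\chi_1\bar\chi_0\rangle=p-q,\qquad\langle\chi_0\bar\chi_2\rangle=p'-q',\qquad\langle\chi_1\bar\chi_2\rangle=p'+q'.
$$

Given $\chi_0=0$, the variances of $\chi_1,\chi_2$ and their covariance become

$$
\sigma_1^2=\frac{4pq}{p+q},\qquad \sigma_2^2=p+q-\frac{|p'-q'|^2}{p+q},\qquad \kappa=\frac{2(pq'+qp')}{p+q}. \tag{4.1}
$$

With $G=(z-Y)^{-1}$, the Schur complement formula gives

$$
\det(z-X_V)=\det(z-Y)\,\big(2\omega-\chi_2^\dagger G^D\chi_1\big).
$$

By Wick's theorem, the conditional mean of the squared modulus of the last factor is

$$
|2m-\kappa\,{\rm tr}\,G|^2+4\sigma_0^2+\sigma_1^2\sigma_2^2\,{\rm tr}\,GG^\dagger .
$$

In Eq. (2.5), the insertions $u_{11}$, $u_{22}$ and $-u_{12}u_{21}$ produce ${\rm tr}\,G$, ${\rm tr}\,G^\dagger$ and ${\rm tr}\,GG^\dagger$. We thus obtain a formula that is exact for every $N$:

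$$
\rho_{N,1}(z)=\frac{g(z)\,[\![(2m-\kappa u_{11})(2\bar m-\bar\kappa u_{22})+4\sigma_0^2-\sigma_1^2\sigma_2^2u_{12}u_{21}]\!]}{2q\,(n-1)!\,(p+q)^{n-2}} . \tag{4.2}
$$

To pass to the limit, note that

$$
nX_{11}=(\sqrt n\,H+\beta A_2)_{11}+i(\gamma S+\alpha A_1)_{11}.
$$

Fixing the real part multiplies the law of the entries of $S,A_1,A_2$ by

$$
(2\pi n)^{-1/2}\exp\big[-(nE+\xi-\beta A_{2,11})^2/2n\big].
$$

After the constant $(2\pi n)^{-1/2}e^{-nE^2/2-E\xi}$ is removed, this factor increases to $e^{E\beta A_{2,11}}$. It therefore shifts the means of $A_{2,11}$ and $A_{1,11}$ to $\beta E$ and $\varrho\beta E$.

Fixing the imaginary part is then a linear regression. With $\varphi(x)=(4\pi\Theta)^{-1/2}e^{-x^2/4\Theta}$, we find

$$
\begin{aligned}
g(z)&\sim 2v\,(2\pi)^{-1/2}n^{3/2}\,e^{-nE^2/2-E\xi+2\beta^2\eta^2}\,\varphi(x),\\
nm&\to(\beta^2+i\varrho\alpha\beta)E+(\varrho\alpha\beta+i\alpha^2)\,vx/\Theta,\\
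n^2\sigma_0^2&\to\alpha^2+\beta^2-\frac{\alpha^2(\alpha^2+\varrho^2\beta^2)}{\alpha^2+\gamma^2}.
\end{aligned} \tag{4.3}
$$

Equation (4.1) gives

$$
n^2\sigma_1^2\to4(\alpha^2+\beta^2),\qquad n^2\sigma_2^2\to4(\beta^2+\gamma^2),\qquad n^2\kappa\to4(\beta^2+i\varrho\alpha\beta).
$$

According to Eq. (2.8), $u$ is replaced by $nU$. The terms proportional to $E$ cancel, and

$$
n(2m-\kappa nU_{11})\to\frac2v\Big[\varrho ab\Big(\frac x{2\Theta}-st\Big)+i\Big(\frac{a^2x}{2\Theta}+b^2st\Big)\Big]. \tag{4.4}
$$

The polynomial in Eq. (4.2), divided by $2q$, therefore tends to $2\Phi$, where

$$
\begin{aligned}
\Phi={}&\frac{2}{a^2+b^2}\Big[\Big(\frac{a^2x}{2\Theta}+b^2st\Big)^2+\varrho^2a^2b^2\Big(\frac x{2\Theta}-st\Big)^2+\frac{(1-\varrho^2)a^2b^2}{2\Theta}\Big]\\
&+\frac{c^2}{\Theta}+2(b^2+c^2)s^2(1-t^2).
\end{aligned} \tag{4.5}
$$

Finally, Stirling's formula gives

$$
(n-1)!\,(p+q)^{n-2}\sim\sqrt{2\pi}\,n^{3/2}e^{-n+\alpha^2+\beta^2+\gamma^2}.
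$$

We combine this with Eqs. (2.8), (3.4) and (4.3). The factors $e^{\pm E\xi}$ cancel, and so do the constant exponentials, because $\eta^2+v^2=1$. Hence, **for every $|E|<2$ and locally uniformly in $\xi$ and $y$,**

$$
\lim_{N\to\infty}\frac1{n^2}\,\rho_{N,1}\Big(E+\frac{\xi+iy}n\Big)=\frac{2v^2}{\pi}\,P(x),
$$

$$
\boxed{\;P(x)=\frac14\int_{-1}^1ds\int_{-1}^1dt\;e^{-(1-s^2)\Lambda(t)}\;\Phi\;\varphi(x-2\Theta st)\;} \tag{4.6}
$$

This is our main result.

The case $q=0$, in which $X$ is complex self-dual, follows by letting $\beta\to0$ in Eq. (4.2) at $\alpha=0$ and fixed $N$. The eigenvalues are continuous in $\beta$, and the polynomial divided by $2q$ tends to $2(1-\sigma_2^2u_{12}u_{21})$. Equation (4.6) then holds with the first line of Eq. (4.5) omitted and with eigenvalues counted with multiplicity.

A second form of Eq. (4.6) makes several properties evident. Expanding $\Phi$ in powers of $x-2\Theta st$, we get

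$$
\Phi\,\varphi=\big(1+2s^2\Lambda-4a^2st\,\partial_x+\varpi\,\partial_x^2\big)\varphi,\qquad
\varpi=\frac{2a^2(a^2+\varrho^2b^2)}{a^2+b^2},
$$

where $\varphi$ is evaluated at $x-2\Theta st$, and $\varpi=0$ if $a=0$. On the other hand,

$$
\partial_s\big(s\,e^{-(1-s^2)\Lambda}\varphi\big)=e^{-(1-s^2)\Lambda}\big(1+2s^2\Lambda-2\Theta st\,\partial_x\big)\varphi .
$$

It follows that

$$
P(x)=P_{\rm U}(x)+\frac14\iint ds\,dt\;e^{-(1-s^2)\Lambda}\big[2(c^2-a^2)st\,\partial_x+\varpi\,\partial_x^2\big]\varphi(x-2\Theta st). \tag{4.7}
$$

Here $P_{\rm U}(x)=\frac12\int_{-1}^1\varphi(x-2\Theta t)\,dt$ is the density of the unitary ensemble [1]. The second term is a total derivative in $x$, so $\int P\,dx=1$. No normalization was imposed in the derivation, so this checks all the constants.

The function $P$ is even. By Eq. (3.3), its centre lies at ${\rm Im}\,z=\varrho\alpha\beta E/n$.

*The two pure ensembles.* For $b=c=0$ we have $\Phi=x^2/2a^2$. The integral over $s$ in Eq. (4.6) is then elementary and gives Eq. (1.1). For $b\to\infty$ at fixed $a$ and $c$, we have $\Lambda\ge b^2$ and $\varpi\le2a^2$. Equation (4.7) then gives $P=P_{\rm U}+O(b^{-2})$, uniformly in $x$.

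*Filling of the depletion.* Every term of Eq. (4.5) is nonnegative, and the last is positive almost everywhere unless $b=c=0$. Thus **$P$ has a zero if and only if the ensemble is quaternion real.** For small $b$ and $c$ at fixed $a>0$,

$$
P(0)=\frac1{2\sqrt\pi\,a}\int_0^1dt\,e^{-a^2t^2}\Big[\frac{(1-\varrho^2)b^2+c^2}{a^2}+\frac23\big(\varrho^2b^2t^2+(b^2+c^2)(1-t^2)\big)\Big]+O\big((b^2+c^2)^2\big). \tag{4.8}
$$

*A complex vector potential.* If the real and imaginary fields couple to the same operator, then $\varrho=\pm1$. For $c=0$ this gives

$$
P(x)=\frac{e^{-x^2/4a^2}}{2\sqrt\pi\,a}\int_0^1\!\!\int_0^1ds\,dt\,\Big(\frac{x^2}{2a^2}+2b^2s^2\Big)e^{-a^2t^2-b^2(1-s^2)}\cosh(xst). \tag{4.9}
$$

*Large non-Hermiticity.* Put $x=ax_0$ and $t=t_0/a$ in Eq. (4.6), and let $a\to\infty$ at fixed $b$ and $c$. The rescaled integrand is bounded by a constant times $e^{|x_0t_0|-t_0^2}$, and the limiting integral over $t_0$ is Gaussian. With $\epsilon=b^2+c^2$,

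$$
\lim_{a\to\infty}4a^2P(ax_0)=\int_0^1\Big(\frac{x_0^2}2+2\epsilon s^2\Big)e^{-(1-s^2)(x_0^2/4+\epsilon)}\,ds . \tag{4.10}
$$

In this limit the two ways of breaking the symmetry are equivalent. The profile tends to 1 for large $|x_0|$. At $x_0=0$ it equals $1-\int_0^1e^{-\epsilon(1-s^2)}ds$, which behaves as $2\epsilon/3$ for small $\epsilon$ and as $1-1/(2\epsilon)$ for large $\epsilon$.

## V. Correlations of complex eigenvalues

Now let $k$ be arbitrary. We assume $\alpha\beta\gamma>0$ and $|\varrho|<1$, so that $X$ has a density, and we put $L=\beta^2+\gamma^2$. We treat in turn the integral over $V$, the border of $X$ and its $2k\times2k$ corner.

A rotation from $Sp(N)$ brings $V$ into the first $2k$ coordinates. For a $2k\times k$ isometry $V$, set

$$
\Pi=VV^\dagger,\qquad\mathcal G=\Pi+\tilde\Pi .
$$

The eigenvalues of $\mathcal G$ are $1\pm s_j$, where $s_j$ are the singular values of $V^TJV$. Thus $\mathcal G$ is invertible for almost every $V$.

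To find the measure induced on these isometries, write a standard complex Gaussian $n\times k$ matrix as $VR$, with $R$ triangular, and regard it as an $N\times k$ quaternion matrix. Its quaternion Gram matrix determines its $Sp(N)$ orbit and has the Wishart law [17].

Relative to the case $N=k$, the density of this law is proportional to $(|\det R|^4\det\mathcal G)^{N-k}$. For $N=k$ the factors $V$ and $R$ are independent. The quaternion and complex triangular decompositions give, respectively,

$$
\big\langle(|\det R|^4\det\mathcal G)^{N-k}\big\rangle=\prod_{j=1}^k\frac{(n-2j+1)!}{(2j-1)!},\qquad
\big\langle|\det R|^{4(N-k)}\big\rangle=\prod_{j=1}^k\frac{(n-j)!}{(2k-j)!},
$$

both averages being over $2k\times k$ Gaussian matrices. The prefactor and the measure $dV$ in Eq. (2.4) are therefore replaced by

$$
\prod_{j=1}^k\frac{\pi^{n-j}(2j-1)!}{(n-2j+1)!\,(2k-j)!}\;(\det\mathcal G)^{N-k}\,d\Omega, \tag{5.1}
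$$

where $\Omega=(V,V')$ is Haar distributed in $U(2k)$.

The border consists of $N-k$ independent copies of a pair $(X_c,X_r)$, of sizes $2\times2k$ and $2k\times2$. There is one copy for each doublet of $Y$, and the condition on it is $X_cV=0$.

The first row of $X_cV$ and the conjugate of its second row form a circular Gaussian vector. Its covariance has eigenvalues $(p+q)(1\pm\tau s_j)$, where $\tau=|p'-q'|/(p+q)$. The conditions on the border thus contribute the density

$$
[\pi(p+q)]^{-k(n-2k)}\det(1-\tau+\tau\mathcal G)^{-(N-k)}.
$$

Since $n(1-\tau)\to2L$,

$$
\Big[\frac{\det\mathcal G}{\det(1-\tau+\tau\mathcal G)}\Big]^{N-k}\to e^{-L\,{\rm tr}(\mathcal G^{-1}-1)} . \tag{5.2}
$$

The block $H_c$ is quaternion real, so the condition $X_cV=0$ determines it:

$$
\sqrt n\,H_c=-W_*,\qquad W_*=(W_c\Pi+\tilde W_c\tilde\Pi)\,\mathcal G^{-1}.
$$

The border blocks of $nX_V$ are then

$$
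\hat c=(W_c-W_*)V',\qquad \hat r=V'^\dagger(W_r-W_*^\dagger).
$$

Conditioning reweights the law of $(W_c,W_r)$ by $\exp(-{\rm tr}\,W_*^\dagger W_*/2n)$. This factor can only reduce the covariance, and it tends to 1.

Set $(\hat c_\mu,\hat r_\mu)=(\hat c,\hat r)$ for $\mu\le k$ and $(\hat r^\dagger,\hat c^\dagger)$ for $\mu>k$. Invariance under $SU(2)$ rotations of the doublet fixes the dependence of the second moments on the doublet indices $i,j$:

$$
\langle\hat c_{\mu,il}\,\hat r_{\nu,mj}\rangle=\delta_{ij}K^{\mu\nu}_{0,lm},\quad
\langle\hat c_{\mu,il}\,\hat c_{\nu,jm}\rangle=J_{ij}K^{\mu\nu}_{1,lm},\quad
\langle\hat r_{\mu,li}\,\hat r_{\nu,mj}\rangle=J_{ij}K^{\mu\nu}_{2,lm}. \tag{5.3}
$$

In the limit, these $k\times k$ matrices are computed with the unweighted law (2.1).

Write the corner of $X$ as $E+\Xi/n$. After rescaling $T$, the condition on it means that

$$
\Xi=\Omega\begin{pmatrix}{\rm diag}(\zeta_j)+T&T'\\0&\Xi'\end{pmatrix}\Omega^\dagger ,
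$$

with arbitrary $k\times k$ blocks $T'$ and $\Xi'$. Decompose $\Xi=\Xi_0+w$, where $\Xi_0$ is the self-dual Hermitian part and $w$ is the corner of $W$.

Define the Gaussian function $\mathfrak g$ by $\mathfrak g(\Xi)\,d\Xi=d\Xi_0\,{\rm Prob}(dw)$, where $d\Xi_0$ is Lebesgue measure for the norm $({\rm tr}\,\Xi_0^2/2)^{1/2}$. The density of $\Xi$ is exactly

$$
(2\pi n)^{-k(2k-1)/2}\,e^{-knE^2/2}\;\mathfrak g(\Xi)\,e^{-\eta\,{\rm tr}\,\Xi_0-{\rm tr}\,\Xi_0^2/4n}. \tag{5.4}
$$

We now represent the determinants in Eq. (2.4) by Grassmann integrals, using additional $k$-component vectors $\theta_\mu,\bar\theta_\mu$ for the corner. Averaging over the border with Eq. (5.3) gives $n^{-2k^2}[\![\mathcal P(u/n,d/n,\bar d/n)]\!]$, where

$$
\begin{aligned}
\mathcal P(U,D,D')=\int d\theta\,\exp\Big\{&\sum_\mu\bar\theta_\mu^T(\zeta_\mu-\Xi'_\mu)\theta_\mu+\sum_{\mu,\nu}U_{\mu\nu}\,\theta_\mu^TK_0^{\mu\nu}\bar\theta_\nu\\
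&-\frac12\sum_{\mu,\nu}\big(D'_{\mu\nu}\,\theta_\mu^TK_1^{\mu\nu}\theta_\nu+D_{\mu\nu}\,\bar\theta_\mu^TK_2^{\mu\nu}\bar\theta_\nu\big)\Big\}.
\end{aligned} \tag{5.5}
$$

Here $\Xi'_\mu=\Xi'$ for $\mu\le k$ and $\Xi'^\dagger$ otherwise. The exponent is quadratic, so $\mathcal P$ is the Pfaffian of a matrix of size $4k^2$.

It remains to collect the factors. Rescaling $|\Delta|^2$, $dT$ and the density of the conditioned entries of the corner gives $n^{2k^2+2k}$. The powers $n^{\pm2k^2}$ from Eq. (2.8) and from the $\theta$ integration cancel. By Stirling's formula, the prefactors of Eqs. (5.1) and (5.4) and of the border density give $n^{-2k^2}$, and their exponentials in $n$ cancel that of Eq. (2.8).

The Appendix supplies an integrable majorant. Consequently, **for every $k$ and every $|E|<2$, locally uniformly in $\zeta_1,\dots,\zeta_k$,**

$$
\begin{aligned}
\lim_{N\to\infty}\frac{\rho_{N,k}}{n^{2k}}={}&c_k\,|\Delta(\zeta)|^2\int_{U(2k)}d\Omega\;e^{-L\,{\rm tr}(\mathcal G^{-1}-1)}\\
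&\times\int dT\,dT'\,d\Xi'\;\mathfrak g(\Xi)\,e^{-\eta\,{\rm tr}\,\Xi_0}\int dQ\;e^{\mathcal L(Q)}\,\mathcal P(U,D,D'),
\end{aligned} \tag{5.6}
$$

where

$$
c_k=b_k\,(2\pi)^{-k^2}e^{-k(\alpha^2+\beta^2+\gamma^2)}\prod_{j=1}^k\frac{\pi^{2k-j}(2j-1)!}{(2k-j)!}.
$$

For $k=1$ we have $\mathcal G=1$, and the Gaussian integrations are those performed in Sec. IV.

## VI. Conclusions

We have calculated the density of complex eigenvalues of weakly non-Hermitian matrices throughout the crossover from the symplectic to the unitary ensemble. One formula, Eq. (4.6), covers quaternion real matrices, complex self-dual matrices and all the intermediate ensembles (2.2).

The zero found by Kolesnikov and Efetov is present only when the matrix is exactly quaternion real. The density at the centre grows quadratically with the symmetry-breaking fields. For large non-Hermiticity, the depth of the remaining dip decreases only as the inverse square of these fields.

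The higher correlation functions have been obtained for generic parameters as finite-dimensional integrals. We have not reduced them to a kernel, and we do not know whether a Pfaffian structure survives in the crossover. All the results concern Gaussian matrices.

## VII. Appendix

### 1. Proof of Eq. (2.8)

For $2k\times2k$ matrices $M$, $B=B^T$ and $C=C^T$, put

$$
\mathcal M=\begin{pmatrix}M&B\\C&M^T\end{pmatrix},\qquad
\mathcal M[u,d,\bar d]=\sum_{\mu,\nu}\Big(M_{\mu\nu}u_{\mu\nu}+\tfrac12B_{\mu\nu}\bar d_{\mu\nu}+\tfrac12C_{\mu\nu}d_{\mu\nu}\Big).
$$

For one doublet, with components 1 and 2, this expression is bilinear in $(\bar\psi_{\mu1},\psi_{\mu2})$ and $(\psi_{\nu1},\bar\psi_{\nu2})$. Its matrix is $\mathcal M$ with the sign of the lower blocks reversed. Therefore

$$
\int d\psi\,e^{\mathcal M[u,d,\bar d]}=(\det\mathcal M)^{N-k},
$$

the overall sign being fixed by the case $B=C=0$.

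The quartic term of Eq. (2.5) arises from averaging $e^{\mathcal M[u,d,\bar d]}$ over a complex Gaussian $\mathcal M$ whose only nonzero bilinear moments are

$$
\langle M_{\mu\nu}M_{\nu\mu}\rangle=-r^+_{\mu\nu},\qquad\langle B_{\mu\nu}C_{\mu\nu}\rangle=-(1+\delta_{\mu\nu})\,r^-_{\mu\nu}. \tag{7.1}
$$

We realize this matrix as an independent sum $i\mathcal Q+\mathcal M_1/n$. Here $\mathcal Q$ has the form (2.6) with weight $e^{-n\,{\rm tr}\,\mathcal Q^2/4}$, so it is a GOE matrix in a different basis. The matrix $\mathcal M_1$ obeys Eq. (7.1) with $R^\pm$ in place of $r^\pm$. With $\mathcal Z=1_2\otimes{\rm diag}(\zeta_\mu)$, we get the exact duality

$$
[\![e^{\mathcal M[u,d,\bar d]/n}]\!]=\langle F_n(\mathcal M+\mathcal Z+\mathcal M_1)\rangle,\qquad
F_n(\mathcal M)=\big\langle\det(E+i\mathcal Q+\mathcal M/n)^{N-k}\big\rangle . \tag{7.2}
$$

Shift the contour by $\mathcal Q\to\mathcal Q+i\eta$ and pass to the eigenvalues $\lambda_j$ of $\mathcal Q$. For $\mathcal M=0$, the integrand is

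$$
|\Delta(\lambda)|\prod_j(\eta+i\lambda_j)^{N-k}e^{-n(\lambda_j+i\eta)^2/4}.
$$

For general $\mathcal M$, expansion in principal minors gives

$$
|\det(\eta+i\mathcal Q+\mathcal M/n)|^{N-k}\le e^{4k\|\mathcal M\|}\prod_j\max\big(|\eta+i\lambda_j|,\tfrac12\big)^{N-k}. \tag{7.3}
$$

The function $\ln\max(\eta^2+\lambda^2,\frac14)-\lambda^2$ attains its global maximum only at $\lambda=\pm v$, and these maxima are nondegenerate.

The same points are stationary for $\ln(\eta+i\lambda)-(\lambda+i\eta)^2/2$. The second derivatives there are $-\omega_\pm$, where $\omega_\pm=1-(\eta\pm iv)^{-2}$. These two numbers are complex conjugate, with modulus $2v$ and real part $2v^2>0$. Laplace's method therefore applies, with Eq. (7.3) as the majorant.

Suppose that $2k+j$ eigenvalues lie near $v$ and the others near $-v$. A cluster of $l$ eigenvalues contributes $n^{-l(l+1)/4}$, so this configuration has relative order $n^{-j^2/2}$. Only $j=0$ survives.

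For $j=0$ we have $\mathcal Q\to vQ$ and $(\eta+ivQ)^{-1}=\eta-ivQ$. The source contributes the factor

$$
\exp\big[\tfrac12{\rm tr}(\eta-ivQ)\mathcal M\big]=e^{\mathcal M[U,D,D']}.
$$

The constant follows from Mehta's integral [17],

$$
Z_l=\int_{\mathbb R^l}|\Delta(\lambda)|\,e^{-n\sum\lambda_j^2/4}\,d\lambda=\Big(\frac2n\Big)^{l(l+1)/4}2^{l/2}\,l!\prod_{j=1}^l\Gamma(j/2).
$$

The Vandermonde factors between the two clusters give $(2v)^{4k^2}$, and the Gaussian widths give $(2v)^{-k(2k+1)}$. The constant is thus

$$
\binom{4k}{2k}\frac{Z_{2k}^2}{Z_{4k}}\,(2v)^{k(2k-1)}\,e^{-kn(1-E^2/2)}=b_k\,n^{2k^2}e^{-kn(1-E^2/2)} .
$$

After division by it, $F_n(\mathcal M)$ tends to $\int dQ\,e^{\mathcal M[U,D,D']}$. By Eq. (7.3), the same ratio is bounded by a constant times $e^{4k\|\mathcal M\|}$.

This bound allows us to average over $\mathcal M_1$, which together with $\mathcal Z$ produces $e^{\mathcal L}$. The resulting functions of $\mathcal M+\mathcal Z$ are entire and locally bounded. By Vitali's theorem they converge locally uniformly with all derivatives, which proves Eq. (2.8).

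### 2. The majorant for Eq. (5.6)

Let $\zeta$ lie in a compact set, and let $\delta$ be the smallest eigenvalue of $\mathcal G$. We use Hilbert–Schmidt norms. The positive constants $C$ and $\varepsilon$ do not depend on $n$, $\Omega$ or $\Xi$, and may change from line to line.

Since $\Xi-\Xi^\dagger=w-w^\dagger$, we have $\|T\|\le2\|w\|$. Moreover,

$$
\Xi_0V=V({\rm diag}\,\zeta+T)-wV,\qquad \Xi_0\mathcal G=\Xi_0\Pi+\widetilde{\Xi_0\Pi}.
$$

These relations give

$$
\|\Xi\|\le C\delta^{-1}(1+\|w\|). \tag{7.4}
$$

We must control the factor $e^{-\eta\,{\rm tr}\,\Xi_0}$ when $\delta$ is small. Put $\lambda=(1-\tau)/2\tau$, so that $n\lambda\to L$, and let $\mathcal R=(\mathcal G+\lambda)^{-1}$. The same relations yield

$$
{\rm tr}\,\Xi_0=\lambda\,{\rm tr}\,\Xi_0\mathcal R+2\,{\rm Re\,tr}\big[V^\dagger\mathcal RV({\rm diag}\,\zeta+T)\big]-\ell(w),
$$

where

$$
\ell(w)=2\,{\rm Re\,tr}(w\Pi\mathcal R)={\rm tr}\big[(\beta A_2+i\gamma S)\mathcal K\big],\qquad\mathcal K=(\Pi-\tilde\Pi)\mathcal R .
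$$

Here $A_2$ and $S$ denote the $2k\times2k$ corners. The matrix $A_1$ drops out because $\mathcal G\mathcal R$ is self-dual. Since $0\le V^\dagger\mathcal RV\le1$, the middle term of ${\rm tr}\,\Xi_0$ is bounded by $C(1+\|w\|)$.

The Hermitian part of $\mathcal K$ is anti-self-dual, and its anti-Hermitian part is self-dual. Equation (2.1) therefore gives

$$
\langle\ell^2\rangle=L\|\mathcal K\|^2+(\beta^2-\gamma^2)\,{\rm tr}\,\mathcal K^2\le2L\,{\rm tr}\,\mathcal G\mathcal R^2+C .
$$

We used $(\Pi-\tilde\Pi)^2\le2\mathcal G$, and the fact that $\mathcal K$ is similar to the Hermitian contraction $\mathcal R^{1/2}(\Pi-\tilde\Pi)\mathcal R^{1/2}$.

Write $\mathfrak g=Ce^{-|w|_*^2/2}$. Under our assumptions $|\cdot|_*$ is a norm, and the Cauchy–Schwarz inequality gives $2|\ell(w)|\le\langle\ell^2\rangle+|w|_*^2$. Completing the square in $\Xi_0$, we obtain

$$
-\eta\,{\rm tr}\,\Xi_0-\frac{{\rm tr}\,\Xi_0^2}{4n}\le C(1+\|w\|)+\frac{|\eta|}2|w|_*^2+|\eta|\,{\rm tr}\big[(L\mathcal G+n\lambda^2)\mathcal R^2\big].
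$$

The last trace equals $(1+o(1))\,n\lambda\,{\rm tr}\,\mathcal R$, uniformly in $\Omega$. By the inequality $2r/(2+r)\le\ln(1+r)$ for $r\ge0$, it is at most

$$
(1+o(1))\,\frac n2\,\ln\det(1+2\lambda\mathcal G^{-1}).
$$

On the other hand, the left side of Eq. (5.2) is at most $C\det(1+2\lambda\mathcal G^{-1})^{-(N-k)}$.

Because $|\eta|<1$, the product of that weight and the $\Xi$-dependent part of Eq. (5.4) is bounded by

$$
Ce^{-\varepsilon\|w\|^2}\det(1+2\lambda\mathcal G^{-1})^{-\varepsilon n}\le C_j\,\delta^{\,j}\,e^{-\varepsilon\delta^2\|\Xi\|^2}. \tag{7.5}
$$

This holds for any fixed $j$ and all sufficiently large $n$. In the last step we used Eq. (7.4).

The covariances (5.3) are $O(\delta^{-2})$. The coefficients of $\mathcal P$ are therefore bounded by a fixed polynomial in $\|\Xi\|$ and $\delta^{-1}$. The normalized averages of its monomials are bounded, by Eq. (2.8).

Integration over $T,T',\Xi'$ costs only a fixed power of $\delta^{-1}$, which Eq. (7.5) absorbs when $j$ is large. Dominated convergence, applied along any convergent sequence of $\zeta$, proves Eq. (5.6) and its local uniformity.
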